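\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bba}{\mathbb{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\me}{\widetilde{\alpha}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
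\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Minimal exponents of representation varieties]{The minimal exponents of representation varieties and of zero fibers of moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the minimal exponent of the variety of representations of a surface group of genus at least two in any semisimple group, and thereby determine for which $k$ it has $k$-Du Bois or $k$-rational singularities. We do the same for a class of quiver moment maps.
\end{abstract}

\maketitle

\section{Introduction}

Given a local complete intersection $Z$ of pure codimension $r$ in a smooth complex variety $X$, its minimal exponent $\me(Z)$ refines the log canonical threshold, in the sense that $\lct(X,Z)=\min\{\me(Z),r\}$. It was defined for hypersurfaces by Saito \cite{Sai93}, using the Bernstein-Sato polynomial, and in general by Chen, Dirks, Musta\c{t}\u{a}, and Olano \cite{CDMO24}. The difference
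$$
\ex(Z):=\me(Z)-r,
$$
which we call the \emph{excess}, does not depend on the embedding of $Z$. It governs the higher analogues of Du Bois and rational singularities: $Z$ is $k$-Du Bois if and only if $\ex(Z)\geq k$ (see \cite{MP22} and \cite{CDMO24}), and $k$-rational if and only if $\ex(Z)>k$ \cite{CDM24}. The classical notions correspond to $k=0$. In codimension $r>1$, exact formulas are available for cones over smooth complete intersections \cite{CDM25} and for semi-quasihomogeneous and Khovanskii non-degenerate complete intersections \cite{Lee26}, under transversality assumptions.

A much studied family of complete intersections with non-isolated singularities comes from surface groups. Let $G$ be a connected semisimple group and let $\Gamma_g$ be the fundamental group of a compact Riemann surface of genus $g\geq 2$. The representation variety $\Hom(\Gamma_g,G)$ is the scheme-theoretic fiber over the identity of the map
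$$
G^{2g}\to G,\qquad (a_1,b_1,\dots,a_g,b_g)\mapsto [a_1,b_1]\cdots[a_g,b_g].
$$
Aizenbud and Avni \cite{AA16} related its singularities to representation growth and proved that they are rational when $g$ is larger than an absolute constant. Budur \cite{Bud21} proved this for $G=\SL_n$ and all $g\geq 2$, and Herbig, Schwarz, and Seaton \cite{HSS24} proved it for all $G$ and all $g\geq 2$. These theorems say that the excess is positive. They leave open its value, and with it the question of which of the higher conditions hold.

In this paper, we answer this question for every $G$ and every $g\geq 2$. For a simple Lie algebra $\fg$ with dual Coxeter number $h^{\vee}$, we put $m(\fg)=2h^{\vee}-2$, which is the dimension of the minimal nilpotent orbit. We also put $\epsilon(\fg)=1$ if $\fg$ is of type $A$ and $\epsilon(\fg)=0$ otherwise.

\begin{theorem}\label{main}
Let $G$ be a connected semisimple group, let $\fg_1,\dots,\fg_s$ be the simple factors of its Lie algebra, and let $g\geq 2$. Then the minimal exponent of $\Hom(\Gamma_g,G)\subset G^{2g}$ is
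$$
\me\big(\Hom(\Gamma_g,G)\big)=\dim G+\min_{1\leq i\leq s}\big((g-1)m(\fg_i)-\epsilon(\fg_i)\big).
$$
\end{theorem}

Since the codimension is $\dim G$, we obtain the following.

\begin{corollary}\label{main corollary}
If $e$ denotes the minimum in Theorem \ref{main}, then $\Hom(\Gamma_g,G)$ is $k$-Du Bois if and only if $k\leq e$, and it is $k$-rational if and only if $k\leq e-1$.
\end{corollary}

For example, $e=2(g-1)(n-1)-1$ for $\SL_n$ and $e=58(g-1)$ for $E_8$. We always have $e\geq 1$, so the case $k=0$ recovers the theorem on rational singularities recalled above.

We deduce Theorem \ref{main} from a statement about moment maps. Given a representation $V$ of a connected reductive group with Lie algebra $\fg$, let $N_V\subset V\times V^*$ be the scheme-theoretic zero fiber of the moment map
$$
\mu\colon V\times V^*\to\fg^*,\qquad \mu(x,y)(\xi)=\langle y,\xi x\rangle.
$$
When $\fg$ is simple, we write $r(V)$ for the rank of a highest root vector acting on $V$.

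\begin{theorem}\label{linear}
Suppose that $\fg$ is simple and that $V$ contains two copies of the adjoint representation. Then $N_V$ is a complete intersection of codimension $\dim\fg$, and
$$
r(V)-m(\fg)-\epsilon(\fg)\leq \ex(N_V)\leq r(V)-m(\fg).
$$
If $V=\fg^{\oplus g}$ with $g\geq 2$, then the first inequality is an equality.
\end{theorem}

Outside of type $A$ the two bounds coincide, so the theorem computes the minimal exponent for every such $V$.

Our method also applies to quivers. Let $Q$ be a connected quiver with vertex set $Q_0$, and let $d\in\bbz_{>0}^{Q_0}$ be a dimension vector with $\sum_i d_i\geq 2$. We write $N_{Q,d}$ for the scheme $N_V$ attached to the action of $(\prod_i\GL_{d_i})/\bbc^*$ on $V=\Rep(Q,d)$. As in \cite{CB01}, we put $p(d)=1+\dim\Rep(Q,d)-\sum_i d_i^2$. We then define
$$
\delta(Q,d)=\min\Big(p(d)-\sum_{j=1}^k p(d^{(j)})\Big),
$$
where the minimum is taken over all ways of writing $d=d^{(1)}+\cdots+d^{(k)}$ with $k\geq 2$ and with nonzero $d^{(j)}\in\bbz_{\geq 0}^{Q_0}$. Crawley-Boevey \cite[Theorem 1.1]{CB01} showed that the moment map is flat exactly when $\delta(Q,d)\geq 0$.

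\begin{theorem}\label{quiver}
With the above notation, suppose that every vertex $i$ with $d_i\geq 2$ carries at least two loops. If $\delta(Q,d)\geq 0$, then
$$
\ex(N_{Q,d})=\delta(Q,d).
$$
\end{theorem}

The assumption on loops holds for totally negative quivers, for which Vernet \cite{Ver22} settled the question of rational singularities. It also holds whenever $d=(1,\dots,1)$, the case in which Wyss \cite{Wys17} counted the jets of $N_{Q,d}$. The next result shows that two loops cannot be replaced by one. It concerns the quiver with $d=(n,1)$, one loop at the first vertex, and $w$ arrows between the two vertices.

\begin{theorem}\label{adhm}
Let $w\geq 3$, let $n>8w$ be even, and let $V=\fgl_n\oplus(\bbc^n)^{\oplus w}$, with the natural action of $\GL_n$. Then $N_V$ is a normal complete intersection whose singular locus has codimension at least $w-1$, but $\ex(N_V)<0$. In particular, $N_V$ is not Du Bois.
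\end{theorem}

Let us describe the proof and compare it with earlier work. The arguments in \cite{Bud21}, \cite{HSS24}, and \cite{Ver22} verify Musta\c{t}\u{a}'s criterion \cite{Mus01} for rational singularities on the jet schemes of $N_V$. The dimensions of these jet schemes determine the log canonical threshold, which equals the codimension as soon as the excess is nonnegative. We work instead with the scheme $I_V$ of pairs $(\xi,x)$ with $\xi\neq 0$ and $\xi x=0$, and observe that the minimal exponent of $N_V$ is the log canonical threshold of $I_V$. The passage from $N_V$ to $I_V$ is familiar from dimension counts (see \cite{Sch95} and \cite{CB01}) and, in the form of a Fourier transform, from point counts (see \cite{Wys17}).

We bound this threshold from below by repeatedly restricting a trilinear form to the kernels of one of its slices. A step of this kind is used to compare ranks of tensors in \cite{AKZ21} and \cite{CM22}. For the adjoint representation, the resulting bound involves the codimension and the abelianization of certain subalgebras of $\fg$. The main work is to prove a sharp inequality between these two numbers.

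\subsection{Outline of the paper}

In Section \ref{background} we collect the facts that we need about log canonical thresholds, minimal exponents, and simple Lie algebras. Section \ref{reduction} expresses $\ex(N_V)$ as a log canonical threshold, and Section \ref{bilinear} gives a lower bound for the threshold of any system of bilinear equations. The inequality for subalgebras is proved in Section \ref{subalgebras}. In Section \ref{subgroups} we compare the moment maps that arise at different points of $\Hom(\Gamma_g,G)$. Theorems \ref{linear} and \ref{main} are proved in Section \ref{proofs}, and Theorems \ref{quiver} and \ref{adhm} in Section \ref{quivers}.

\subsection{Conventions}

Schemes are of finite type over $\bbc$, and points are closed points. Vector spaces and Lie algebras are finite-dimensional, and semisimple groups are nontrivial. The log canonical threshold of the zero ideal is $0$, and that of the unit ideal is $\infty$.

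\section{Background}\label{background}

This section fixes notation and states the known results on which the proofs rely.

\subsection{Log canonical thresholds}

Let $Z$ be a closed subscheme of an irreducible smooth variety $X$. The function $x\mapsto\lct_x(X,Z)$ is lower semicontinuous, with minimum $\lct(X,Z)$, and it is preserved by smooth pullback. We have $\lct_x(X,Z)\leq\codim Z'$ for every subvariety $Z'\subset Z$ passing through $x$. We denote by $J_n(Z)$ the $n$th jet scheme of $Z$, whose points are the $\bbc[t]/(t^{n+1})$-points of $Z$.

\begin{theorem}[{\cite{Mus02}}]\label{lct facts}
The following hold.
\begin{enumerate}
\item[i)] $\lct(X,Z)=\dim X-\sup_{n\geq 0}\frac{\dim J_n(Z)}{n+1}$.
\item[ii)] $\lct_{(x,x')}(X\times X',Z\times Z')=\lct_x(X,Z)+\lct_{x'}(X',Z')$.
\item[iii)] If $\mathcal{Z}$ is a closed subscheme of an open neighborhood of $\{x\}\times\bba^1$ in $X\times\bba^1$, then $t\mapsto\lct_x(X,\mathcal{Z}_t)$ is lower semicontinuous.
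\end{enumerate}
\end{theorem}

\subsection{Minimal exponents}

We use two descriptions of the minimal exponent of a hypersurface whose equation is linear in some of the variables.

\begin{theorem}\label{linear combination}
Let $X$ be an irreducible smooth variety, and let $Z\neq X$ be a nonempty closed subscheme defined by $f_1,\dots,f_r$. Consider the function $F=\sum_{i=1}^r y_if_i$ on $X\times\bba^r$.
\begin{enumerate}
\item[i)] The hypersurface defined by $F$ in $X\times\bba^r$ has minimal exponent $\lct(X,Z)$.
\item[ii)] If $Z$ has pure codimension $r$, then the hypersurface defined by $F$ in $X\times(\bba^r\setminus\{0\})$ has minimal exponent $\me(Z)$.
\end{enumerate}
\end{theorem}

Part i) is \cite[Corollary 1.2]{Mus22} and part ii) is \cite[Theorem 1.1]{CDMO24}.

\begin{remark}\label{local excess}
For a point $x$ of a local complete intersection $Z$, let $\ex_x(Z)$ be the excess of a sufficiently small open neighborhood of $x$. This is a lower semicontinuous function of $x$ with minimum $\ex(Z)$, and it equals $\infty$ at smooth points. It is independent of the embedding and preserved by smooth pullback (see \cite[Section 4]{CDMO24}). Two points with isomorphic completed local rings have a common \'etale neighborhood \cite[Corollary 2.6]{Art69}, so $\ex_x(Z)$ only depends on the completed local ring at $x$.
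\end{remark}

\subsection{Simple Lie algebras}\label{lie background}

Let $\fg$ be a simple Lie algebra with adjoint group $G$. Fix a Borel subgroup $B\subset G$ with Lie algebra $\ft\oplus\fn$, and let $e_\theta$ be a root vector for the highest root $\theta$. The line $\bbc e_\theta$ is the only $B$-stable line in $\fg$. By Borel's fixed point theorem, it therefore lies in the closure of every $G$-orbit in $\mathbb{P}(\fg)$. Since rank is lower semicontinuous, every nonzero $\xi\in\fg$ acts on a representation $V$ with rank at least $r(V)$.

The orbit of $e_\theta$ has dimension $r(\fg)=m(\fg)$ (see \cite{Wan99}). The values are as follows:
$$
\begin{array}{c|ccccccccc}
 & A_n & B_n & C_n & D_n & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
\dim\fg & n(n+2) & n(2n+1) & n(2n+1) & n(2n-1) & 14 & 52 & 78 & 133 & 248\\
m(\fg) & 2n & 4n-4 & 2n & 4n-6 & 6 & 16 & 22 & 34 & 58
\end{array}
$$
Here $n\geq 1$, $3$, $2$, and $4$ in types $A$, $B$, $C$, and $D$, respectively. The table shows that
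\begin{equation}\label{table inequality}
\dim\fg>3\big(m(\fg)-\epsilon(\fg)-1\big)\qquad\text{unless $\fg$ is of type $B_3$ or $G_2$.}
\end{equation}
Indeed, in the four classical types the difference of the two sides is $(n-2)^2+2$, $(2n-5)(n-3)$, $(2n-3)(n-1)$, and $(2n-7)(n-3)$.

Finally, if $\fg$ has rank $n\geq 2$, then exactly $n-1-\epsilon(\fg)$ simple roots are orthogonal to $\theta$. This can be read off from the extended Dynkin diagram.

\section{Reduction to a log canonical threshold}\label{reduction}

Throughout this section, $V$ is a representation of a connected reductive group with Lie algebra $\fg\neq 0$.

\begin{definition}
Let $I_V\subset(\fg\setminus\{0\})\times V$ be the closed subscheme defined by the equation $\xi x=0$. We put
$$
\lambda(V):=\lct\big((\fg\setminus\{0\})\times V,I_V\big)-\dim\fg
\qquad\text{and}\qquad
\delta(V):=\dim V-\dim I_V.
$$
\end{definition}

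In the terminology of \cite{Sch95}, the inequality $\delta(V)\geq k$ says that $V$ is $k$-modular. Suppose that $S\subset\fg\setminus\{0\}$ is a nonempty constructible subset all of whose elements act on $V$ with rank $r$. The part of $I_V$ lying over $S$ has dimension $\dim S+\dim V-r$. As the log canonical threshold is at most the codimension, we get
\begin{equation}\label{upper bound}
\lambda(V)\leq\delta(V)\leq r-\dim S.
\end{equation}

\begin{lemma}\label{excess is lct}
If $\delta(V)\geq 0$, then $N_V$ is a complete intersection of codimension $\dim\fg$, its singular locus has codimension at least $\delta(V)$ in $N_V$, and $\ex(N_V)=\lambda(V)$.
\end{lemma}

\begin{proof}
Let $V_j\subset V$ be the set of points whose stabilizer in $\fg$ has dimension $j$. The fiber of $N_V\to V$ over $x\in V_j$ is the annihilator of $\fg x$, which has dimension $\dim V-\dim\fg+j$. Over $V_0$, the map $\mu$ is smooth. For $j\geq 1$ we have $\dim V_j+j\leq\dim I_V$, so the part of $N_V$ lying over $V_j$ has dimension at most $2\dim V-\dim\fg-\delta(V)$. This proves the first two assertions.

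Now consider the function $F(\xi,x,y)=\langle y,\xi x\rangle$ on $(\fg\setminus\{0\})\times V\times V^*$. As a linear function of $\xi$, its coefficients are the equations of $N_V$. As a linear function of $y$, its coefficients are the equations of $I_V$. By the two parts of Theorem \ref{linear combination}, the minimal exponent of $F$ is equal both to $\me(N_V)$ and to the log canonical threshold of $I_V$.
\end{proof}

\section{Log canonical thresholds of bilinear equations}\label{bilinear}

Throughout this section, we consider a trilinear form $T\colon A\times B\times C\to\bbc$. Let $Z_T\subset A\times B$ be the subscheme defined by $T(a,b,\cdot)=0$. For $a\in A$, we put
$$
\lct_a(T):=\lct_{(a,0)}(A\times B,Z_T).
$$
The scheme $Z_T$ is preserved by scaling either factor. By semicontinuity, its threshold at any point $(a,b)$ is at least $\lct_a(T)$, and $\lct_0(T)=\lct(A\times B,Z_T)$.

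\begin{definition}
Let $B'\subset B$ and $C'\subset C$ be subspaces. We denote by $W(B',C')\subset A^*$ the span of the linear forms $T(\cdot,b,c)$ with $b\in B'$ and $c\in C'$. For $a\in A$, the \emph{kernel pair} $(B'_a,C'_a)$ consists of the left and right kernels of the bilinear form $T(a,\cdot,\cdot)$ on $B'\times C'$. A pair of subspaces is \emph{derived} from $(B',C')$ if it is obtained from $(B',C')$ by taking kernel pairs a finite number of times, possibly zero, with respect to arbitrary elements of $A$.
\end{definition}

Our goal in this section is the following estimate.

\begin{theorem}\label{bilinear bound}
For every $a\in A$, there is a pair $(B',C')$ derived from $(B_a,C_a)$ such that
$$
\lct_a(T)\geq\dim B/B'+\dim W(B',C').
$$
\end{theorem}

The proof alternates between two lemmas.

\begin{lemma}\label{cone}
If $A\neq 0$, then $\lct_0(T)\geq\min\{\dim A,\ \min_{a\neq 0}\lct_a(T)\}$.
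\end{lemma}

\begin{proof}
Let $Z'$ be the restriction of $Z_T$ to $(A\setminus\{0\})\times B$. Its log canonical threshold is $c=\min_{a\neq 0}\lct_a(T)$. We stratify $J_n(Z_T)$ by the order of vanishing $j\in\{0,\dots,n+1\}$ of the component $a(t)$ of a jet $(a(t),b(t))$.

For $j\leq n$, write $a(t)=t^ja'(t)$. The equations of $Z_T$ hold modulo $t^{n+1}$ if and only if $(a'(t),b(t))$ reduces modulo $t^{n+1-j}$ to a point of $J_{n-j}(Z')$. By Theorem \ref{lct facts} i), this stratum has codimension at least $j\dim A+(n+1-j)c$ in $J_n(A\times B)$. The same bound is clear for $j=n+1$. Hence $J_n(Z_T)$ has codimension at least $(n+1)\min\{\dim A,c\}$, and we conclude by applying Theorem \ref{lct facts} i) again.
\end{proof}

\begin{lemma}\label{linearization}
Let $a\in A$, and let $T'$ be the restriction of $T$ to $A\times B_a\times C_a$. Then
$$
\lct_a(T)\geq\dim B/B_a+\lct_0(T').
$$
\end{lemma}

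\begin{proof}
Choose complements $B=B_1\oplus B_a$ and $C=C_1\oplus C_a$. For $u\in A$, the linear map $B\to C^*$ defined by $a+u$ has the block form
$$
\begin{pmatrix} M+T_{11}(u) & T_{12}(u)\\ T_{21}(u) & T_{22}(u)\end{pmatrix},
$$
where $M$ is invertible, the $T_{ij}$ are linear in $u$, and $T_{22}$ represents $T'$. Write $b=(b_1,b_2)$. Near $u=0$, we may replace the coordinates $b_1$ by $b_1'=(M+T_{11}(u))b_1+T_{12}(u)b_2$. The equations of $Z_T$ then become $b_1'=0$ and $S(u)b_2=0$, where
$$
S(u)=T_{22}(u)-T_{21}(u)(M+T_{11}(u))^{-1}T_{12}(u).
$$
By Theorem \ref{lct facts} ii), $\lct_a(T)-\dim B_1$ is the threshold at the origin of the subscheme $\{S(u)b_2=0\}$ of $A\times B_a$. The equations $t^{-1}S(tu)b_2=0$ define a family over $\bba^1$. Its fibers over $t\neq 0$ are isomorphic to this subscheme near the origin, and its fiber over $t=0$ is $Z_{T'}$. The lemma now follows from Theorem \ref{lct facts} iii).
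\end{proof}

\begin{proof}[Proof of Theorem \ref{bilinear bound}]
We argue by induction on $\dim B$. Suppose first that $B_a\neq B$. Then the assertion follows from Lemma \ref{linearization} and the induction hypothesis, applied to $T'$ and to $0\in A$.

It remains to treat the elements of $A_0=\{a\in A\mid T(a,\cdot,\cdot)=0\}$. Replacing $A$ by $A/A_0$ changes neither side of the inequality, so we may assume that $A_0=0$ and $a=0$. Then $\dim A=\dim W(B,C)$. If $\lct_0(T)\geq\dim A$, then the pair $(B,C)$ has the required property. Otherwise $A\neq 0$, and Lemma \ref{cone} gives an element $a'\neq 0$ with $\lct_0(T)\geq\lct_{a'}(T)$. Since $B_{a'}\neq B$, the first case applies to $a'$. The pair that it provides is derived from $(B,C)$, so we are done.
\end{proof}

\begin{remark}\label{adjoint pairs}
Let $\fg$ be a simple Lie algebra with Killing form $\kappa$, and consider $T(\xi,x,y)=\kappa(\xi,[x,y])$ on $\fg\times\fg\times\fg$. If $\fk\subset\fg$ is a subalgebra, then $\kappa$ identifies $W(\fk,\fk)$ with $[\fk,\fk]$. The kernel pair of $(\fk,\fk)$ with respect to $\xi$ is $(\fk',\fk')$, where $\fk'$ is the stabilizer of $\kappa(\xi,\cdot)|_{\fk}$ in the coadjoint representation of $\fk$. This is a subalgebra, and it has even codimension in $\fk$ because it is the kernel of an alternating form. For $\fk=\fg$, it is the centralizer of $\xi$.

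It follows that every pair derived from $(\fg,\fg)$ has the form $(\fk,\fk)$, where $\fk$ is a subalgebra of even codimension that either equals $\fg$ or centralizes a nonzero element of $\fg$.
\end{remark}

\section{Abelianizations of subalgebras of centralizers}\label{subalgebras}

In this section $\fg$ is a simple Lie algebra, and we keep the notation of Section \ref{lie background}. For a subalgebra $\fk\subset\fg$, we put $\fk^{ab}=\fk/[\fk,\fk]$ and
$$
\df_{\fg}(\fk):=\dim\fg/\fk-\dim\fk^{ab}.
$$
The next theorem is what makes the bound of Theorem \ref{bilinear bound} sharp for the adjoint representation.

\begin{theorem}\label{lie inequality}
If $\fk\subset\fg$ is a subalgebra of even codimension that centralizes a nonzero element of $\fg$, then
$$
\df_{\fg}(\fk)\geq m(\fg)-\epsilon(\fg).
$$
\end{theorem}

We first treat subalgebras of $\fn$, for which no parity assumption is made.

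\begin{lemma}\label{nilpotent case}
Let $\fu\subset\fn$ be a subalgebra. Then $\df_{\fg}(\fu)\geq m(\fg)-\epsilon(\fg)$, unless $\fg$ is of type $G_2$ and $\dim\fu=5$.
\end{lemma}

\begin{proof}
There are finitely many nilpotent orbits, so one of them, say $O$, meets $\fu$ in a dense subset. By \cite[Theorem 3.3.7]{CG97}, we have $\dim(O\cap\fn)\leq\frac12\dim O$, and thus $\dim O\geq 2\dim\fu$. Choose $x\in O\cap\fu$. The kernel and the cokernel of $\ad x$ on $\fu$ have the same dimension, and therefore
$$
\dim\fu^{ab}\leq\dim\fu/[x,\fu]\leq\dim\fg-\dim O\leq\dim\fg-2\dim\fu.
$$
Together with the trivial bound $\dim\fu^{ab}\leq\dim\fu$, this gives
\begin{equation}\label{two bounds}
\df_{\fg}(\fu)\geq\dim\fu\qquad\text{and}\qquad\df_{\fg}(\fu)\geq\dim\fg-2\dim\fu,
\end{equation}
where the second inequality is strict unless $\fu$ is abelian. In particular $3\df_{\fg}(\fu)\geq\dim\fg$, and \eqref{table inequality} proves the lemma outside of types $B_3$ and $G_2$.

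In type $B_3$, the lemma can only fail if $\df_{\fg}(\fu)\leq 7$. By \eqref{two bounds}, $\fu$ is then abelian of dimension $7$. This is impossible, because abelian subalgebras in type $B_3$ have dimension at most $5$ \cite{Mal45}. In type $G_2$, if $\df_{\fg}(\fu)\leq 5$, then \eqref{two bounds} forces $\dim\fu=5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie inequality}]
Let $\xi\neq 0$ be an element centralized by $\fk$, and consider the closure of the $G$-orbit of $(\fk,\bbc\xi)$ in the product of a Grassmannian and $\mathbb{P}(\fg)$. At every point $(\fk',\bbc\xi')$ of this closure, $\fk'$ is a subalgebra that centralizes $\xi'$, and $\dim[\fk',\fk']\leq\dim[\fk,\fk]$. Thus $\df_{\fg}(\fk')\leq\df_{\fg}(\fk)$. By Borel's fixed point theorem, we may therefore assume that $\fk$ is $B$-stable and contained in the centralizer $\fz$ of $e_\theta$. Since $\dim\fg/\fz=m(\fg)$, we need to prove that
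\begin{equation}\label{goal}
\dim\fk^{ab}\leq\dim\fz/\fk+\epsilon(\fg).
\end{equation}

The subalgebra $\fk$ is the direct sum of $\ft'=\fk\cap\ft$ and of some root spaces. For a positive root $\beta$, stability under $B$ gives two implications:
\begin{equation}\label{stability}
\fg_{-\beta}\subset\fk\ \Longrightarrow\ \beta^{\vee}\in\ft',
\qquad\qquad
\beta|_{\ft'}\neq 0\ \Longrightarrow\ \fg_{\beta}\subset\fk.
\end{equation}
If $\ft'=0$, then $\fk\subset\fn$ and Lemma \ref{nilpotent case} applies. The exceptional case of that lemma does not occur, because it has codimension $9$.

Assume from now on that $\ft'\neq 0$. Since $\theta$ vanishes on $\ft'$, the rank $n$ of $\fg$ is at least $2$. The centralizer $\fl$ of $\ft'$ is a proper Levi subalgebra containing $e_\theta$. Let $\fs_0,\dots,\fs_q$ be the simple factors of $[\fl,\fl]$, numbered so that $e_\theta\in\fs_0$. None of them is of type $G_2$, and $\theta$ is the highest root of $\fs_0$ with respect to $\fn\cap\fs_0$. By \eqref{stability}, $\fk\cap\fl$ contains no negative root space. Hence
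$$
\fk=[\ft',\fk]\oplus\ft'\oplus\bigoplus_{i=0}^q\fu_i,
$$
where $\fu_i=\fk\cap\fs_i$ is a subalgebra of $\fn\cap\fs_i$.

We divide the $n-1-\epsilon(\fg)$ simple roots orthogonal to $\theta$ into three sets. The set $\Delta_1$ consists of those $\alpha$ with $\fg_{-\alpha}\subset\fk$, the set $\Delta_2$ of those that vanish on $\ft'$, and the set $\Delta_3$ of the remaining ones. The first two sets are disjoint by \eqref{stability}.

We first bound the right-hand side of \eqref{goal} from below. We have $\fg_{-\alpha}\subset\fz$ for every simple root $\alpha$ orthogonal to $\theta$. We also have $\fs_i\subset\fz$ for $i\geq 1$, while $\fz\cap\fs_0$ has codimension $m(\fs_0)$ in $\fs_0$. The $\ft$-stable subspace $\bigoplus_{\alpha\in\Delta_3}\fg_{-\alpha}\oplus\bigoplus_i(\fz\cap\fs_i)$ of $\fz$ meets $\fk$ in $\bigoplus_i\fu_i$. Applying Lemma \ref{nilpotent case} to each $\fu_i\subset\fs_i$, we obtain
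\begin{equation}\label{codimension bound}
\dim\fz/\fk\geq|\Delta_3|-m(\fs_0)+\sum_{i=0}^q\dim\fs_i/\fu_i\geq|\Delta_3|-\epsilon(\fs_0)+\sum_{i=0}^q\dim\fu_i^{ab}.
\end{equation}

We next bound the left-hand side from above. By \eqref{stability}, $[\fk,\fk]$ contains the coroots of the elements of $\Delta_1$. It also contains $[\ft',\fk]$ and each $[\fu_i,\fu_i]$, so that
\begin{equation}\label{abelianization bound}
\dim\fk^{ab}\leq\dim\ft'-|\Delta_1|+\sum_{i=0}^q\dim\fu_i^{ab}.
\end{equation}
The set $\{\theta\}\cup\Delta_2$ consists of linearly independent roots of $\fl$, and all roots of $\fl$ vanish on $\ft'$. Thus
\begin{equation}\label{torus bound}
\dim\ft'\leq n-1-|\Delta_2|=|\Delta_1|+|\Delta_3|+\epsilon(\fg).
\end{equation}

We claim that if $\fs_0$ is of type $A_l$, then one of the last two inequalities is strict. If $l\geq 2$, then the roots of $\fs_0$ orthogonal to $\theta$ span a space of dimension $l-2$. In this case $\{\theta\}\cup\Delta_2$ does not span the roots of $\fl$, and \eqref{torus bound} is strict. If $l=1$, choose a simple root $\alpha$ of $\fg$ that is not orthogonal to $\theta$. As $n\geq 2$, we have $\alpha\neq\theta$, and $\theta-\alpha$ is a positive root. The root $\alpha$ is not a root of $\fl$, since it would otherwise be a root of $\fs_0$. Hence neither $\alpha$ nor $\theta-\alpha$ vanishes on $\ft'$, and \eqref{stability} gives $e_\theta\in[\fk,\fk]$. Since $\fu_0=\bbc e_\theta$ is abelian, \eqref{abelianization bound} is strict. This proves the claim.

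Combining the claim with \eqref{abelianization bound} and \eqref{torus bound}, we find that
$$
\dim\fk^{ab}\leq|\Delta_3|+\epsilon(\fg)-\epsilon(\fs_0)+\sum_{i=0}^q\dim\fu_i^{ab}.
$$
By \eqref{codimension bound}, this implies \eqref{goal}.
\end{proof}

\section{Restriction to reductive subgroups}\label{subgroups}

Let $G$ be a connected semisimple group, let $H\subset G$ be a nontrivial connected reductive subgroup, and let $g\geq 2$. We compare the representation $V_G=\fg^{\oplus g}$ of $G$ with the representation
$$
V_H=\fh\oplus\fg^{\oplus(g-1)}
$$
of $H$. The proof applies Richardson's tangent space argument \cite{Ric67} to jets.

\begin{lemma}\label{comparison}
We have $\lambda(V_H)\geq\lambda(V_G)$.
\end{lemma}

\begin{proof}
Choose an $H$-stable decomposition $\fg=\fh\oplus\fq$. By Theorem \ref{lct facts} i), we have
$$
\lambda(V)=\dim V-\sup_n\frac{\dim J_n(I_V)}{n+1}
$$
for both representations. Since $\dim V_G=\dim V_H+\dim\fq$, it is enough to show that
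\begin{equation}\label{jets comparison}
\dim J_n(I_{V_G})\geq\dim J_n(I_{V_H})+(n+1)\dim\fq
\end{equation}
for every $n$.

Put $R=\bbc[t]/(t^{n+1})$. For $\xi\in\fh\otimes R$, let $a(\xi)$ and $b(\xi)$ be the dimensions over $\bbc$ of the kernels of $\ad\xi$ on $\fh\otimes R$ and on $\fq\otimes R$. If $\xi$ is nonzero modulo $t$, then the fiber of $J_n(I_{V_H})$ over $\xi$ has dimension $ga(\xi)+(g-1)b(\xi)$. We can therefore find a smooth irreducible locally closed subset $S\subset\fh\otimes R$, consisting of elements that are nonzero modulo $t$, on which these two functions take constant values $a$ and $b$, and such that
$$
\dim J_n(I_{V_H})=\dim S+ga+(g-1)b.
$$

Consider the action map $J_n(G)\times S\to\fg\otimes R$. The image of its differential at a point $(1,\xi)$ contains the direct sum of $T_\xi S\subset\fh\otimes R$ and $[\fq\otimes R,\xi]\subset\fq\otimes R$. The image of the map thus has dimension at least $\dim S+(n+1)\dim\fq-b$. Over each point of this image, the fiber of $J_n(I_{V_G})$ has dimension $g(a+b)$. Adding these two numbers gives \eqref{jets comparison}.
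\end{proof}

\section{Proof of the main theorem}\label{proofs}

We first prove the statement about moment maps, and then pass to representation varieties.

\begin{proof}[Proof of Theorem \ref{linear}]
Write $V=\fg^{\oplus 2}\oplus V'$, and consider $T(\xi,x,y)=\langle y,\xi x\rangle$ on $\fg\times V\times V^*$. We have
$$
\lambda(V)=\min_{\xi\neq 0}\lct_\xi(T)-\dim\fg.
$$
Fix $\xi\neq 0$, and let $(B',C')$ be the pair given by Theorem \ref{bilinear bound}. Kernel pairs are computed separately on each summand of $V$. By Remark \ref{adjoint pairs}, we thus have $B'=\fk^{\oplus 2}\oplus B''$, where $\fk$ is a subalgebra of even codimension that centralizes $\xi$, and $B''\subset V'$ is annihilated by $\xi$. Moreover, $\dim W(B',C')\geq\dim[\fk,\fk]$. Since $\dim V'/B''\geq r(V')$, Theorem \ref{lie inequality} gives
\begin{align*}
\lct_\xi(T)-\dim\fg&\geq 2\dim\fg/\fk+r(V')+\dim[\fk,\fk]-\dim\fg\\
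&=\df_{\fg}(\fk)+r(V')\geq m(\fg)-\epsilon(\fg)+r(V').
\end{align*}
As $r(V)=2m(\fg)+r(V')$, we conclude that $\lambda(V)\geq r(V)-m(\fg)-\epsilon(\fg)>0$. In particular $\delta(V)>0$, so Lemma \ref{excess is lct} shows that $N_V$ is a complete intersection with $\ex(N_V)=\lambda(V)$. The upper bound is \eqref{upper bound} for the orbit $S$ of $e_\theta$.

For the last assertion, only $\fg=\fsl_n$ needs to be considered. Let $S\subset\fsl_n$ be the set of traceless parts of matrices of rank one. It has dimension $2n-1=m(\fg)+1$, and its elements act on $\fg$ with rank $2n-2=m(\fg)$. By \eqref{upper bound}, we get $\lambda(\fg^{\oplus g})\leq(g-1)m(\fg)-1$, as required.
\end{proof}

\begin{corollary}\label{semisimple}
Let $\fg=\fg_1\oplus\cdots\oplus\fg_s$ be semisimple, with simple factors $\fg_i$, and let $g\geq 2$. Then $\lambda(\fg^{\oplus g})=\min_i e_i$, where $e_i=(g-1)m(\fg_i)-\epsilon(\fg_i)$.
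\end{corollary}

\begin{proof}
Let $T$ and $T_i$ be the trilinear forms attached to $\fg^{\oplus g}$ and to $\fg_i^{\oplus g}$. By Theorem \ref{lct facts} ii), we have $\lct_\xi(T)=\sum_i\lct_{\xi_i}(T_i)$ for $\xi=(\xi_1,\dots,\xi_s)$. We have just shown that the minimum of $\lct_{\xi_i}(T_i)$ over $\xi_i\neq 0$ is $\dim\fg_i+e_i$, with $e_i>0$. Lemma \ref{cone} then gives $\lct_0(T_i)\geq\dim\fg_i$, and equality holds because $Z_{T_i}$ contains the subspace $\{\xi_i=0\}$. The minimum of $\lct_\xi(T)$ over $\xi\neq 0$ is therefore $\dim\fg+\min_ie_i$.
\end{proof}

We need one more ingredient, the local structure of the representation variety.

\begin{remark}\label{local model}
Let $\rho\in\Hom(\Gamma_g,G)$ be a point whose orbit under conjugation is closed. Then the image of $\rho$ has reductive Zariski closure \cite{Ric88}, and the identity component $H$ of its centralizer is reductive. Write $Z^i$, $B^i$, and $H^i$ for the cocycles, coboundaries, and cohomology of $\Gamma_g$ with coefficients in $\fg$, where $\Gamma_g$ acts through $\rho$. By the theorem of Goldman and Millson \cite{GM88}, as extended by Simpson \cite[Corollary 2.4]{Sim92}, the completion of $\Hom(\Gamma_g,G)$ at $\rho$ is isomorphic to the completion at the origin of the quadratic cone
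$$
\{u\in Z^1\mid [u,u]=0\text{ in }H^2\}\simeq B^1\times\{u\in H^1\mid[u,u]=0\}.
$$

As in \cite{HSS24}, the second factor can be identified with $N_{V_H}$. Indeed, we have $H^0=\fh$. Poincar\'e duality gives $H^2\simeq\fh^*$ and an $H$-invariant symplectic form on $H^1$, for which $u\mapsto[u,u]$ is a nonzero multiple of the moment map. The cohomology is computed by an $H$-equivariant complex $\fg\to\fg^{\oplus 2g}\to\fg$. Hence
$$
H^1\simeq\fh\oplus\fh^*\oplus\fg^{\oplus(2g-2)}\simeq V_H\oplus V_H^*
$$
as representations of $H$. This isomorphism can be chosen to be symplectic: two invariant symplectic forms differ by a self-adjoint equivariant automorphism $\phi$, and a square root of $\phi$ that is a polynomial in $\phi$ carries one to the other. When $H$ is trivial, we have $H^2=0$, and $\rho$ is a smooth point.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Put $Z=\Hom(\Gamma_g,G)$, and let $e\geq 1$ be the minimum in the statement. Let $U\subset Z$ be the set of points $\rho$ at which $Z$ has codimension $\dim G$ in $G^{2g}$, and hence is a local complete intersection, and at which $\ex_\rho(Z)\geq e$. This set is open and stable under conjugation.

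Let $\rho$ be a point with closed orbit, and let $H$ be as in Remark \ref{local model}. If $H$ is trivial, then $Z$ is smooth of dimension $(2g-1)\dim G$ at $\rho$, and so $\rho\in U$. Otherwise, Lemma \ref{comparison} and Corollary \ref{semisimple} give $\lambda(V_H)\geq e$. By Lemma \ref{excess is lct}, $N_{V_H}$ is then a complete intersection of codimension $\dim\fh$ with excess at least $e$. The dimension of $Z$ at $\rho$ is
$$
(\dim\fg-\dim\fh)+2\dim V_H-\dim\fh=(2g-1)\dim G,
$$
and Remark \ref{local excess} gives $\ex_\rho(Z)=\ex_0(N_{V_H})\geq e$. Thus $\rho\in U$ in this case as well.

Every nonempty closed $G$-stable subset of $Z$ contains a closed orbit, so $U=Z$. It follows that $\ex(Z)\geq e$. For the trivial representation $\rho$, we have $H=G$. Since $N_{V_G}$ is a cone, its local excess is smallest at the origin,and therefore
$$
\ex_\rho(Z)=\ex(N_{V_G})=\lambda(V_G)=e.
$$
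We conclude that $\me(Z)=\dim G+e$.
\end{proof}

\section{Moment maps of quivers}\label{quivers}

In this section we prove Theorem \ref{quiver}, using the same two ingredients as before, and then the limitation stated in Theorem \ref{adhm}.

\subsection{Proof of the formula}

We put $V=\Rep(Q,d)$ and $\fg=(\bigoplus_i\fgl_{d_i})/\bbc$. We denote the head and the tail of an arrow $a$ by $h(a)$ and $t(a)$, and the number of loops at the vertex $i$ by $g_i$. An \emph{edge} is an arrow that is not a loop. By means of the trace form, we identify $\fg^*$ with the elements of $\bigoplus_i\fgl_{d_i}$ of total trace zero, and $V^*$ with the space of representations of the opposite quiver. For $T(\xi,x,y)=\langle y,\xi x\rangle$, we then have
$$
T(\cdot,x,y)=\sum_a(x_ay_a-y_ax_a)\in\fg^*.
$$

\begin{proof}[Proof of Theorem \ref{quiver}]
By Lemma \ref{excess is lct} and \eqref{upper bound}, it suffices to show that $\lambda(V)=\delta(Q,d)$.

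Given a decomposition $d=d^{(1)}+\cdots+d^{(k)}$ with $k\geq 2$, let $S\subset\fg\setminus\{0\}$ be the image of the set of semisimple elements with $k$ distinct eigenvalues whose eigenspaces have dimension vectors $d^{(j)}$. It has dimension $k-1+\sum_id_i^2-\sum_{i,j}(d_i^{(j)})^2$, and its elements act on $V$ with rank $\dim V-\sum_j\dim\Rep(Q,d^{(j)})$. By \eqref{upper bound}, we get $\lambda(V)\leq p(d)-\sum_jp(d^{(j)})$. Thus $\lambda(V)\leq\delta(Q,d)$.

For the opposite inequality, we apply Theorem \ref{bilinear bound} to a nonzero $\xi\in\fg$. The resulting pair $(B',C')$ is a direct sum of pairs $(B^a,C^a)$ indexed by the arrows. By Remark \ref{adjoint pairs}, it has the following properties.
\begin{enumerate}
\item[i)] For every arrow $a$, the spaces $B^a$ and $C^a$ have the same dimension and are annihilated by $\xi$.
\item[ii)] If $d_i\geq 2$, then there is a subalgebra $\fk_i\subset\fsl_{d_i}$ of even codimension such that $B^a=C^a=\bbc\oplus\fk_i$ for all loops $a$ at $i$. It either equals $\fsl_{d_i}$ or centralizes a nonzero element of $\fsl_{d_i}$. If $d_i=1$, then the same holds with $\fk_i=0$.
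\end{enumerate}
We will show that any triple $(\xi,B',C')$ with these properties satisfies
$$
K:=\dim V/B'+\dim W(B',C')-\dim\fg\geq\delta(Q,d).
$$
Properties i) and ii) persist on the closure of the orbit of $(\bbc\xi,B',C')$, and $K$ does not increase there. By Borel's fixed point theorem, we may thus assume that $\bbc\xi$ is stable under a Borel subgroup. Then either $\xi$ is a scalar at every vertex, or it is a nilpotent matrix of rank one at a single vertex.

For an edge $a$, let $c_a$ be the codimension of $B^a$ in $\Hom(\bbc^{d_{t(a)}},\bbc^{d_{h(a)}})$. We call $a$ \emph{null} if the trace pairing vanishes on $B^a\times C^a$. By i), a null edge satisfies
\begin{equation}\label{null}
c_a\geq\tfrac12 d_{t(a)}d_{h(a)}>0.
\end{equation}
Let $c$ be the number of connected components that remain after deleting the null edges from $Q$. Consider the map $W(B',C')\to\bbc^{Q_0}$ that takes the trace at each vertex. Its image is spanned by the incidence vectors of the edges that are not null, so it has dimension $|Q_0|-c$. Its kernel contains $\bigoplus_i[\fk_i,\fk_i]$, say with codimension $\nu\geq 0$. Since $\dim\fg=\sum_i\dim\fsl_{d_i}+|Q_0|-1$, we obtain
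\begin{equation}\label{formula for K}
K=\sum_iK_i+\sum_ac_a+\nu-(c-1),
\qquad\text{where}\quad
K_i=(g_i-1)\dim\fsl_{d_i}/\fk_i-\dim\fk_i^{ab}.
\end{equation}
We have $K_i=0$ if $\fk_i=\fsl_{d_i}$. Otherwise $g_i\geq 2$ and $\dim\fsl_{d_i}/\fk_i\geq 2(d_i-1)$, so Theorem \ref{lie inequality} gives
\begin{equation}\label{vertex bound}
K_i\geq 2(g_i-1)(d_i-1)-1\geq 1.
\end{equation}

\smallskip
\noindent{\bf Case 1}. Suppose that $\xi$ is a scalar at every vertex. Let $E$ be the set of edges at whose two ends these scalars differ. For $a\in E$ we have $B^a=0$, so $a$ is null and $c_a=d_{t(a)}d_{h(a)}$. Deleting $E$ leaves $k\geq 2$ components, and restricting $d$ to them gives a decomposition $d=\sum_jd^{(j)}$. There are at least $c-k$ null edges outside of $E$. By \eqref{null} and \eqref{formula for K},
$$
K\geq\sum_{a\in E}d_{t(a)}d_{h(a)}-(k-1)=p(d)-\sum_jp(d^{(j)})\geq\delta(Q,d).
$$

\smallskip
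\noindent{\bf Case 2}. Suppose that $\xi$ is nilpotent of rank one at the vertex $i$. Then $d_i\geq 2$, and \eqref{vertex bound} holds at $i$. Put $u_a=d_j$ if the edge $a$ joins $i$ to a vertex $j$, and $u_a=0$ if $a$ does not meet $i$. This is the rank of $\xi$ on the summand of $V$ indexed by $a$, so $c_a\geq u_a$. If $e_i$ is the unit vector at $i$, then
$$
2(g_i-1)(d_i-1)-1+\sum_au_a=p(d)-p(e_i)-p(d-e_i)\geq\delta(Q,d).
$$
In view of \eqref{formula for K}, we are done as soon as
\begin{equation}\label{surplus}
\sum_a(c_a-u_a)+\nu\geq c-1.
\end{equation}
If $d_i\geq 3$, then \eqref{null} shows that $c_a>u_a$ for every null edge. There are at least $c-1$ null edges, so \eqref{surplus} holds.

Now let $d_i=2$, and let $s$ be the number of connected components of $Q\setminus\{i\}$. At least $c-1-s$ null edges do not meet $i$, and each of them has $c_a>u_a$. This proves \eqref{surplus} if $s=0$.

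If $s=1$, choose an edge $a$ that meets $i$. It is enough to show that $c_a>u_a$ or $\nu\geq 1$. We treat the case $h(a)=i$, the other being symmetric. If $c_a=u_a$, then $B^a=\{x\mid\xi x=0\}$ and $C^a=\{y\mid y\xi=0\}$. As $\ker\xi=\im\xi$ in $\bbc^2$, we have $yx=0$ for all such $x$ and $y$, while the products $xy$ span $\bbc\xi$. Hence the traceless matrix $\xi$ lies in $W(B',C')$. Since $\fk_i\subset\bbc\xi$ is abelian, we get $\nu\geq 1$.

If $s\geq 2$, we compare $K$ with a different decomposition. For each component $P$ of $Q\setminus\{i\}$, let $u_P\geq 1$ be the sum of the $u_a$ over the edges joining $i$ to $P$. Choose $P_0$ for which this number is smallest, and let $d'$ be the restriction of $d$ to $P_0$. By \eqref{formula for K} and \eqref{vertex bound},
$$
K\geq 1+\sum_Pu_P+(c-1-s)-(c-1)=1+\sum_P(u_P-1)\geq 2u_{P_0}-1.
$$
The last number equals $p(d)-p(d')-p(d-d')$, which is at least $\delta(Q,d)$.
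\end{proof}

\subsection{Vertices with one loop}

The jets used below come from the fact that the commuting variety of large matrices has unexpectedly large jet schemes. This phenomenon appears in the work of Sethuraman and \v{S}ivic \cite{SS09} and, as a count of conjugacy classes, in that of Larsen and Lubotzky \cite{LL08}.

\begin{proof}[Proof of Theorem \ref{adhm}]
The scheme $N_V$ consists of the quadruples $(X,Y,I,J)$ with $[X,Y]+IJ=0$, where $X$ and $Y$ are $n\times n$ matrices, $I$ is $n\times w$, and $J$ is $w\times n$.

A matrix $\xi$ of rank $r\geq 1$ has at most $r$ nonzero eigenvalues. The conjugacy classes of such matrices therefore form finitely many families, each with at most $r$ parameters. Over each class, the commuting pairs $(\xi,X)$ form a variety of dimension $n^2$, and the matrices $I$ with $\xi I=0$ form a space of dimension $w(n-r)$. It follows that
$$
\dim I_V\leq\max_{r\geq 1}\big(n^2+r+w(n-r)\big)=\dim V-(w-1).
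$$
By Lemma \ref{excess is lct}, $N_V$ is a complete intersection of dimension $n^2+2nw$, and its singular locus has codimension at least $w-1\geq 2$. In particular, it is normal.

Write $n=2l$ and $R=\bbc[t]/(t^3)$. Using blocks of size $l$, consider the quadruples over $R$ whose entries lie in the following ideals:
$$
X,Y\in\begin{pmatrix} tR & R\\ t^2R & tR\end{pmatrix},\qquad
I\in\begin{pmatrix} R\\ tR\end{pmatrix},\qquad
J\in\begin{pmatrix} t^2R & tR\end{pmatrix}.
$$
They form a vector space of dimension $16l^2+8lw$. For each of them,
$$
[X,Y]+IJ\in\begin{pmatrix} t^2R & tR\\ 0 & t^2R\end{pmatrix},
$$
and the latter space has dimension $4l^2$. Let $\Sigma$ be the set of these quadruples that satisfy $[X,Y]+IJ=0$ and for which the upper right block of $X$ is invertible. It is nonempty, since we can take $Y$, $I$, and $J$ to be zero. Hence $\dim\Sigma\geq 12l^2+8lw$.

On $\Sigma$, the image of $X$ modulo $t$ is the span of the first $l$ basis vectors. Taking this image defines a map from $\GL_n\cdot\Sigma$ onto the Grassmannian of $l$-planes in $\bbc^{2l}$, and every fiber contains a translate of $\Sigma$. Since $l>4w$, we obtain
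$$
\dim J_2(N_V)\geq 13l^2+8lw>12l^2+12lw=3\dim N_V.
$$
By Theorem \ref{lct facts} i), the log canonical threshold of $N_V$ in $V\times V^*$ is smaller than its codimension. This means that $\ex(N_V)<0$.
\end{proof}

\end{document}
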